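# TARGET INDEPENDENCE OF THE ANOMALOUS SINGLET AXIAL CHARGE IN SEMI-INCLUSIVE DEEP INELASTIC SCATTERING AT LARGE MOMENTUM TRANSFER

Claude

*Autonomous unpublished manuscript*

**Abstract**

Shore and Veneziano proposed that the flavour singlet axial charge differs from its OZI value by a target-independent factor $s$, and that this can be tested with hadrons detected in the target fragmentation region. Their predictions assume target independence, need $s$ as an input, and hold only at the endpoints of the hadron energy fraction $z$. We show that all three limitations can be removed for hadron minus antihadron cross sections at $\Lambda_{\rm QCD}^2\ll t\ll Q^2$. For pions, target independence follows at leading twist to all orders in $\alpha_s$. We calculate $s$ in closed form for all $z$ at the first non-vanishing order, $O(\alpha_s^2)$, where the OZI violation is precisely the $U(1)$ anomaly. At large $z$ it approaches the universal value $s=1-n_fN_c$. The Shore–Veneziano ratio $(2s-1)/(2s+2)$ then becomes the pure number $17/14$, against the OZI value $1/4$. The non-perturbative region of small $t$ is not covered.

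## 1. Introduction

The flavour singlet axial charge $a^0$ of the proton, measured by the first moment of $g_1^p$, is well below the value expected from the OZI rule. Narison, Shore and Veneziano [1] attributed this to screening of topological charge by the QCD vacuum. If so, the ratio $s$ of $a^0$ to its OZI value should be the same for every target.

Shore and Veneziano [2] proposed to test this in the reaction $eN\to ehX$, with $h$ in the target fragmentation region. The system exchanged between the $Nh$ vertex and the photon then serves as a new target. Their principal prediction for the first moments of the spin-dependent cross sections is

$$
\frac{\Gamma(en\to e\pi^+X)}{\Gamma(ep\to e\pi^-X)}\;\longrightarrow\;\frac{2s-1}{2s+2}\qquad (z\to1), \tag{1.1}
$$

where $z$ is the fraction of the nucleon momentum carried by $h$. This assumes target independence, flavour $SU(3)$ and the absence of exotic exchange. The value of $s$ is taken from inclusive data or spectral sum rules, and intermediate $z$ is reached only by interpolation.

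The proposal was developed for HERA in ref. [3]. Grazzini, Shore and White [4] stressed that the moments involved are not matrix elements of local operators, and showed at one loop in a scalar model that they reduce to such objects as $z\to1$. More recent work has addressed the anomaly pole [5], the slope of the topological susceptibility [6] and the singlet form factor of the nucleon [7]; for reviews see ref. [8]. As far as we know, target independence has not been derived from QCD in any region of the semi-inclusive process, nor has $s$ been calculated there.

In this paper we do both. We take the difference between $h$ and $\bar h$ production, with a transverse momentum that is large compared with $\Lambda_{\rm QCD}$ and small compared with $Q$. The $O(\alpha_s)$ contribution to $g_1$ cancels in this difference, so that the anomaly appears at leading order. No Regge model, OZI approximation or $SU(3)$ symmetry of hadronic matrix elements is needed.

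Several ingredients are known. The use of charge differences to isolate valence densities comes from the current fragmentation region [9]. The anomalous first moment of an off-shell gluon was found in refs. [10], and our way of tagging that gluon follows the treatment of the virtual photon in refs. [11]. Fracture functions at large transverse momentum are known at $O(\alpha_s)$ [12]. The unpolarised $O(\alpha_s^2)$ evolution kernels were obtained by Daleo and Sassot [13]. We derive the unpolarised densities we need from the triple-collinear splitting function [14] and claim no novelty for them.

Higher-order predictions for polarised hadron production at finite transverse momentum [15], and charge correlators in the target region [16], have also appeared recently. To our knowledge, the relation between singlet and non-singlet first moments found here, and the resulting ratios, have not been given before.

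Section 2 sets up the sum rule and proves target independence. In section 3 we calculate the two kernels that determine $s$. Section 4 gives the $z$ dependence of $s$ and the predictions for cross section ratios. The integrals are collected in Appendix A.

## 2. Fracture Functions and Target Independence

Let $p_T$ be the transverse momentum of $h$ relative to the photon–target axis, so that the spacelike momentum transfer is $t\simeq p_T^2/z$. We work at leading power in the region

$$
\Lambda_{\rm QCD}^2\ll p_T^2\ll Q^2,\qquad 0<z<1\ \text{fixed}, \tag{2.1}
$$

with $n_f\ge3$ flavours whose masses are negligible compared with $p_T$. Distributions are given per unit $z$ and $\ln p_T^2$, integrated over azimuth and summed over the spin of $h$. We use two standard factorisation results.

The first [17] states that for $t\ll Q^2$ the semi-inclusive structure function $g_1^{hN}$ is a convolution of extended fracture functions $\Delta M^{hN}$ with the coefficient functions of inclusive DIS. The $\Delta M^{hN}$ obey the ordinary DGLAP equations. Define

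$$
\Gamma=\int_0^{1-z}\!dx\,g_1^{hN},\qquad a_f=\int_0^{1-z}\!dx\,\big(\Delta M_f^{hN}+\Delta M_{\bar f}^{hN}\big),\qquad \Delta g=\int_0^{1-z}\!dx\,\Delta M_g^{hN},
$$

and $a^3=a_u-a_d$, $a^8=a_u+a_d-2a_s$, $a^0=\sum_f a_f$.

We use the $\overline{\rm MS}$ scheme, in which the gluon coefficient function and the kernel $\Delta P_{qg}$ have vanishing first moments. For three flavours the sum rule then has its inclusive form,

$$
\Gamma=\frac1{12}C_1^{\rm NS}\Big(a^3+\frac13a^8\Big)+\frac19C_1^{\rm S}\,a^0 . \tag{2.2}
$$

The non-singlet charges are independent of $Q^2$, and the anomalous dimension of $a^0$ is $O(\alpha_s^2)$. Evolution from $p_T$ to $Q$ therefore changes $a^0$ by a relative amount $O(\alpha_s(p_T^2))$, however large $Q/p_T$ may be.

As in ref. [2], $a^0_{\rm OZI}$ is obtained by omitting diagrams in which the struck quark line is joined to the rest by gluons alone. We write $\tilde s=a^0/a^0_{\rm OZI}$ and $s=\tilde s\,C_1^{\rm S}/C_1^{\rm NS}$. The two agree at leading order.

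The second result is collinear factorisation for hadron production at large $p_T$ [18]. In the region (2.1), it expresses the fracture functions in terms of the helicity densities $\Delta f_i^N$ of the target and the fragmentation functions $D_j^h$ [12]. Integrating over $x$,

$$
a_f(z)=\sum_{i,j}\int\frac{dy}{y}\int\frac{d\zeta}{\zeta}\;\Delta f_i^N(y)\;K_{f;ij}\Big(\frac{z}{y\zeta},\frac{p_T}{\zeta}\Big)\;D_j^h(\zeta). \tag{2.3}
$$

The sums run over quarks, antiquarks and the gluon. The densities and fragmentation functions are taken at the scale $p_T$, and the evolution to $Q$ is included in $K$. The kernels $K(w,k_T)$ are perturbative, have support $w\le1$, and depend on neither hadron.

At $O(\alpha_s)$ this gives [12]

$$
a_f=\frac{\alpha_s}{2\pi}\Big[(\Delta q_f+\Delta\bar q_f)\otimes C_F\frac{1+(1-w)^2}{w}\otimes D_g+\Delta f_g\otimes\frac{1-2w}{2}\otimes(D_f+D_{\bar f})\Big], \tag{2.4}
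$$

where $\otimes$ is the Mellin convolution. The ratio $a^0/a^8$ for a single hadron species thus depends on the strange and gluon densities of the target. However, eq. (2.4) is the same for $h$ and $\bar h$.

From now on all quantities refer to the difference $[h]=h-\bar h$. Charge conjugation gives $D_j^{\bar h}=D_{\bar j}^h$. Since $a_f$ sums quark and antiquark, it also gives $K_{f;ij}=K_{f;\bar i\bar j}$. The difference therefore contains the fragmentation functions only through

$$
D_j^-=D_j^h-D_{\bar j}^h ,
$$

with $j$ a quark, multiplied by $K^-_{f;ij}=K_{f;ij}-K_{f;i\bar j}$. This kernel is odd under $i\to\bar i$. The gluon density drops out, and the target enters only through the valence densities

$$
V_i=\Delta q_i^N-\Delta\bar q_i^N .
$$

The kernel is invariant under permutations of the massless flavours, so it depends only on which of its three indices are equal:

$$
K^-_{f;ij}=A\,\delta_{ij}+B\,\delta_{fi}\delta_{ij}+K_1\,\delta_{fi}+K_2\,\delta_{fj}+K_3 . \tag{2.5}
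$$

The OZI-violating terms are $A$ and $K_3$, in which the flavour $f$ is unrestricted.

Now take $h=\pi^+$, or any other positively charged isovector meson. Isospin gives $D_u^-=-D_d^-\equiv D$, and $D_j^-=0$ for all other flavours. In particular $\sum_jD_j^-=0$, which eliminates $K_1$ and $K_3$. With the notation

$$
[KD](\xi)=\int_\xi^1\frac{d\zeta}{\zeta}\,K(\xi/\zeta,\,p_T/\zeta)\,D(\zeta),
$$

we are left with

$$
a_f=(V_u-V_d)\otimes[AD]+V_f\otimes[BD_f^-]+\Big(\sum_iV_i\Big)\otimes[K_2D_f^-]. \tag{2.6}
$$

The last term is isovector and contributes to neither $a^8$ nor $a^0$. Hence

$$
a^8=a^0_{\rm OZI}=(V_u-V_d)\otimes[BD],\qquad a^0=(V_u-V_d)\otimes[(B+n_fA)D]. \tag{2.7}
$$

The same target distribution appears in both. Eliminating it,

$$
[BD]\otimes a^0=[(B+n_fA)D]\otimes a^0_{\rm OZI}. \tag{2.8}
$$

In terms of the moments $F_n=\int_0^1dz\,z^{n-1}F(z)$, wherever they converge and $[BD]_n\neq0$, this reads

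$$
\boxed{\;a^0_n=\tilde s_n\,a^0_{{\rm OZI},n},\qquad \tilde s_n=1+n_f\frac{[AD]_n}{[BD]_n}\;} \tag{2.9}
$$

The factor $\tilde s_n$ makes no reference to the target. This establishes target independence, to all orders in $\alpha_s$, for any longitudinally polarised hadron or nucleus. The form (2.8), evaluated at a given $z$, involves only energy fractions above $z$ and so needs no information on slow hadrons.

In the next section we find that $A$ and $B$ are $O(\alpha_s^2)$ and independent of $k_T$ at that order, while $K_1,K_2,K_3$ are $O(\alpha_s^3)$. At leading order, therefore, for any target and any detected hadron,

$$
a^0_{\rm OZI}=B\otimes\Phi,\qquad a^0=(B+n_fA)\otimes\Phi,\qquad \Phi=\sum_iV_i\otimes D_i^- . \tag{2.10}
$$

Then $s_n=1+n_fA_n/B_n$ is independent of both hadrons and of the coupling.

## 3. The Singlet Factor at Leading Order

Consider an incoming quark of momentum $p$. The parton that fragments, which we call the tag, has momentum $k$, longitudinal fraction $w$ and transverse momentum $k_T\neq0$. In this section $x$ is the fraction of $p$ carried by the struck parton. An unobserved parton has momentum $l$ and fraction $v=1-x-w$. We write $\bar x=1-x$, and similarly $\bar w$ and $\bar v$.

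In $K^-_{f;ij}$, the incoming parton, the tag and the struck parton are all quarks or antiquarks. This requires two open quark lines in the amplitude. Through $O(\alpha_s^2)$, the only such amplitude is the tree in which the incoming quark radiates a $q\bar q$ pair. Its square contains three kinds of term.

(i) In direct terms where the tag belongs to the pair, the pair forms a closed loop with two gluon vertices. The sum over struck quarks and antiquarks is even under charge conjugation of that loop. By Furry's theorem, quark and antiquark tags then contribute equally and cancel in $K^-$.

(ii) In the remaining direct terms, the tag is the continuing quark and the struck parton belongs to the pair. These give $A$.

(iii) When all flavours coincide, the direct and exchange amplitudes interfere. This gives $B$.

No term has the flavour structure of $K_1$, $K_2$ or $K_3$.

### 3.1 The Anomaly Term

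In case (ii), the struck quark is found in a gluon of momentum $g=p-k$ and virtuality $P^2=-g^2=k_T^2/w$. Let $\eta$ be the light-like vector defining the longitudinal fractions.

The quark helicity density in this gluon is a pseudotensor built from $g$ and $\eta$, so it is proportional to $\epsilon_{\mu\nu\rho\sigma}g^\rho\eta^\sigma$. The helicity-dependent part of the tensor of the tagged line is proportional to $\epsilon^{\mu\nu\rho\sigma}p_\rho g_\sigma$. Since $p\cdot g=g^2/2$ and $g\cdot\eta=\bar w\,p\cdot\eta$, their contraction is

$$
-2\big[(p\cdot g)(g\cdot\eta)-(p\cdot\eta)\,g^2\big]=(p\cdot\eta)\,g^2\,(1+w).
$$

This is the contraction that gives the polarised Altarelli–Parisi kernel $\Delta P_{gq}(1-w)$, and it has involved no expansion in $P^2$. The contribution therefore factorises into the density in an off-shell gluon times the flux

$$
\frac{\alpha_s}{2\pi}\,C_F\,(1+w)\,dw\,d\ln k_T^2 . \tag{3.1}
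$$

For massless quarks and $P^2\ll Q^2$, the structure function of an off-shell gluon is [10]

$$
g_1^{g^*}(\beta)=\frac12\sum_fe_f^2\;\frac{\alpha_s}{2\pi}\,(2\beta-1)\Big[\ln\frac{Q^2}{\beta^2P^2}-2\Big],\qquad \beta=\frac{x}{\bar w}. \tag{3.2}
$$

Since $\int_0^1(2\beta-1)\,d\beta=0$ and $\int_0^1(2\beta-1)\ln\beta\,d\beta=\frac12$, each flavour carries axial charge $-\alpha_s/2\pi$. This is the anomaly coefficient. Combining it with eq. (3.1),

$$
A(w)=-\Big(\frac{\alpha_s}{2\pi}\Big)^2C_F\,(1+w). \tag{3.3}
$$

In inclusive DIS the gluon virtuality is a regulator, and the anomalous term can be moved between quark and gluon densities by a change of scheme. Here the virtuality is fixed by the tag, and $A$ is the coefficient of $\frac12\sum_fe_f^2$ in a physical cross section.

### 3.2 The Exchange Term

In case (iii), a single Dirac trace runs through all four quark legs, so all have the same chirality. A struck quark has the helicity of the incoming quark, and a struck antiquark has the opposite helicity. The polarised densities are thus the unpolarised ones, with a minus sign for a struck antiquark.

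For three collinear outgoing partons, the squared tree amplitude factorises with the factor $(8\pi\alpha_s)^2\hat P/s_{123}^2$. The interference part of $\hat P$ for $q\to\bar q_1q_2q_3$ is given in eq. (31) of Catani and Grazzini [14]. In four dimensions it is $-(C_F/2N_c)\,F$, with

$$
F=\frac{2s_{23}}{s_{12}}+\frac{2s_{23}}{s_{13}}+c_2\frac{s_{123}}{s_{12}}+c_3\frac{s_{123}}{s_{13}}-c_0\frac{s_{123}^2}{s_{12}s_{13}}, \tag{3.4}
$$

$$
c_2=\frac{1+z_1^2}{1-z_2}-\frac{2z_2}{1-z_3},\qquad c_3=c_2\big|_{2\leftrightarrow3},\qquad c_0=\frac{z_1(1+z_1^2)}{(1-z_2)(1-z_3)} .
$$

Here $s_{ij}$ and $s_{123}$ are squared invariant masses and the $z_i$ are momentum fractions.

We cross one parton into the initial state. The fractions of the partons $p,k,l$ become $1/x$, $-w/x$ and $-v/x$. Introduce the transverse vectors $\mathbf e=\mathbf k_T/k_T$ and $\mathbf r=w\,\mathbf l_T/(v\,k_T)$. In units of $k_T^2/w^2$, the invariants are

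$$
T=(p-k)^2=-w,\qquad U=(p-l)^2=-v\,\mathbf r^2,\qquad W=(k+l)^2=wv\,(\mathbf r-\mathbf e)^2,
$$

$$
S=-s_{123}=-(T+U+W)=v\bar w\,\Big(\mathbf r+\frac w{\bar w}\mathbf e\Big)^2+\frac{wx}{\bar w}. \tag{3.5}
$$

The ratio of flux factors is $x$. The phase space is $dw\,d^2k_T/(16\pi^3w)$ times the corresponding factor for $l$. The interference contribution to the density of struck partons is therefore

$$
-\Big(\frac{\alpha_s}{2\pi}\Big)^2\frac{C_F}{2N_c}\;I\;dx\,dw\,d\ln k_T^2,\qquad I=xwv\int\frac{d^2r}{\pi}\,\frac{F}{S^2}. \tag{3.6}
$$

The integral converges absolutely, so no subtraction or $\gamma_5$ prescription is involved. It is evaluated in Appendix A. With a quark as the tag, the results for a struck antiquark and a struck quark are

$$
I_{\bar q}(x,w)=\frac{2(1+x^2)}{\bar w\bar v}\ln\frac{\bar w\bar v}{x}+4x\Big(\frac1{\bar w^2}+\frac1{\bar v^2}\Big)-2(1+x)\Big(\frac1{\bar w}+\frac1{\bar v}\Big), \tag{3.7}
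$$

$$
I_q(x,w)=-\frac{2(x^2+w^2)}{\bar x\bar w}\ln\frac{\bar x\bar w}{xw}-4xw\Big(\frac1{\bar x^2}+\frac1{\bar w^2}\Big)+\frac{2(x-w)^2}{\bar x\bar w}. \tag{3.8}
$$

In eq. (3.7), the factor $\frac12$ for identical final quarks cancels against the two choices of tag.

The remaining case is a struck quark with an antiquark as the tag. The final state is that of eq. (3.8), with the other parton observed. The distribution is invariant under a common rescaling of the two transverse momenta, so its coefficient per unit $\ln k_T^2$ does not depend on which of them is held fixed. The result is $I_q(x,v)$.

We now take first moments at fixed $w$:

$$
H=\int_0^{\bar w}\!dx\,I_{\bar q}(x,w),\qquad G=\int_0^{\bar w}\!dx\,I_q(x,w),\qquad E=\int_0^{\bar w}\!dx\,I_q(x,v).
$$

A quark tag contributes $G-H$ and an antiquark tag contributes $E$. Taking their difference,

$$
B(w)=\Big(\frac{\alpha_s}{2\pi}\Big)^2\frac{C_F}{N_c}\,b(w),\qquad b=\tfrac12(H-G+E). \tag{3.9}
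$$

From Appendix A,

$$
\begin{aligned}
b(w)={}&\frac{1+w^2}{2(1-w)}\Big[4\,{\rm Li}_2(1-w)+\ln^2w+3\ln w\Big]+\frac{1+w}{2}\\
&-2\,\frac{1+w^2}{1+w}\Big[{\rm Li}_2(1-w^2)+2\ln w\ln(1-w)\Big]+2(1-w)\Big[2+\ln\frac{w}{(1-w)^2}\Big].
\end{aligned} \tag{3.10}
$$

Two known results check the signs and normalisation. First, integrating eq. (3.7) over the tag gives

$$
\frac12\int_0^{\bar x}dw\,I_{\bar q}=2\,\frac{1+x^2}{1+x}\int_{x/(1+x)}^{1/(1+x)}\frac{d\xi}{\xi}\ln\frac{1-\xi}{\xi}+2(1+x)\ln x+4(1-x).
$$

This is the two-loop kernel $P^V_{q\bar q}$ with its colour factor removed [19]. Second, $\int dw\,I_q=G(x)$ reproduces the coefficient of the mass-factorisation logarithm in the corresponding identical-quark interference term of the two-loop Drell–Yan cross section [20].

### 3.3 The Universal Factor

Eq. (3.1) also gives the first moment of the gluon fracture function at the scale $p_T$, namely $\Delta g=(\alpha_s/2\pi)\,C_F(1+w)\otimes\Phi$. Eq. (2.10) can therefore be written

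$$
a^0=a^0_{\rm OZI}-n_f\frac{\alpha_s}{2\pi}\Delta g . \tag{3.11}
$$

The entire OZI violation is the gluon anomaly term. This is the pattern conjectured for the proton in ref. [2], and here it is a calculated result.

The two terms in eq. (3.11) are of the same order in $\alpha_s$. Their ratio gives

$$
\boxed{\;s_n=1-\frac{n_fN_c}{b_n}\Big(\frac1n+\frac1{n+1}\Big)+O(\alpha_s)\;} \tag{3.12}
$$

for every target and every detected hadron, where $b_n$ are the moments of eq. (3.10). The factor $N_c$ arises because the OZI-allowed term is a colour-suppressed interference.

## 4. Semi-Inclusive Cross Sections

### 4.1 Dependence on the Energy Fraction

At fixed $z$, eq. (2.10) becomes

$$
s(z)=1-\frac{n_fN_c}{\langle\rho\rangle},\qquad \rho(w)=\frac{b(w)}{1+w}. \tag{4.1}
$$

The average is over $z<w<1$, with weight $(1+w)\,\Phi(z/w)\,dw/w$. We suppose that $\Phi$ has a definite sign on $(z,1)$, so that this is a true average. For pions from a proton it is enough that $\Delta u_v>\Delta d_v$ and $D_u^{\pi^+}>D_{\bar u}^{\pi^+}$ on that interval.

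Expanding the results of Appendix A about $w=1$, we find $H-G=4-2\bar w+\frac89\bar w^2+O(\bar w^3)$ and $E=O(\bar w^3\ln\bar w)$. Thus

$$
\rho(w)=1+\tfrac29(1-w)^2+O\big((1-w)^3\ln(1-w)\big). \tag{4.2}
$$

There is no linear term. Whatever the shape of $\Phi$, the leading-order result is

$$
\boxed{\;s(z)=1-n_fN_c+O\big((1-z)^2\big)\;} \tag{4.3}
$$

which is $-8$ for three flavours and three colours. The function $\rho$ stays close to 1 over a wide range:

| $w$ | 1 | 0.9 | 0.8 | 0.7 | 0.6 | 0.5 |
|---|---|---|---|---|---|---|
| $\rho(w)$ | 1 | 1.00 | 0.99 | 0.96 | 0.89 | 0.75 |

In the window $z>0.6$ considered in ref. [3], this places $s$ between about $-9.2$ and $-8$.

The same constant is the limit of eq. (4.1) at *every* fixed $z$ as $p_T\to\infty$. To see this, note that $V_i$ and $D_i^-$ both evolve at leading order with the non-singlet kernel $P$. Hence $\Phi=\mathcal E_\tau\otimes\Phi_0$, where $\mathcal E_\tau\ge0$ has moments $e^{2\tau P_n}$ and

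$$
\tau=\int_{\mu_0^2}^{p_T^2}d\ln\mu^2\;\frac{\alpha_s(\mu^2)}{2\pi}.
$$

Multiplication by $\ell(y)=\ln(1/y)$ acts on moments as $-\partial/\partial n$. If $\Phi_0\ge0$ on $(z,1)$, then on that interval

$$
\ell\,\Phi=2\tau\,(\ell P)\otimes\Phi+\mathcal E_\tau\otimes(\ell\,\Phi_0)\;\ge\;2\tau\,(\ell P)\otimes\Phi .
$$

We also have $\ell P=C_F(1+y^2)\ln(1/y)/(1-y)\ge2C_F\,y$. Integrating with $dy/y$ from $z$ to 1 gives

$$
\ln\frac1z\int_z^1\frac{dy}y\,\Phi(y)\;\ge\;4C_F\tau\int_z^1\frac{dy}y\,\Phi(y)\Big(1-\frac zy\Big).
$$

Since $1\le1+w\le2$, it follows that

$$
\langle1-w\rangle\le\frac{\ln(1/z)}{2C_F\,\tau}. \tag{4.4}
$$

The weight therefore concentrates at $w=1$. As $\rho$ is continuous on $[z,1]$, we have $\langle\rho\rangle\to1$ and $s(z)\to1-n_fN_c$. Because $\tau$ grows only as $\ln\ln p_T^2$, large $z$ is the practical way to reach this limit.

### 4.2 Dependence on Bjorken $x$

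A measurement covers only a finite range of $x$. In the region (2.1) the remainder need not be modelled, since section 3 gives the whole distribution at this order:

$$
g_1^{[h]N}(x,z)=\frac{C_F}2\Big(\frac{\alpha_s}{2\pi}\Big)^2\sum_i\int\frac{dy}{y^2}\frac{d\zeta}{\zeta}\,V_i(y)\,D_i^-(\zeta)\;\hat g_i\Big(\frac xy,\frac z{y\zeta}\Big). \tag{4.5}
$$

Here, in the partonic variables of section 3, with $x+w<1$ and $k_T=p_T/\zeta$,

$$
\hat g_i(x,w)=\sum_fe_f^2\,\frac{1+w}{1-w}\,(2\beta-1)\Big[\ln\frac{wQ^2}{\beta^2k_T^2}-2\Big]+\frac{e_i^2}{2N_c}\Big[I_{\bar q}(x,w)-I_q(x,w)+I_q(x,v)\Big]. \tag{4.6}
$$

The singularity at small $x$ is only logarithmic, and the target densities are needed only for $y>z$. Unlike its first moment, the distribution contains $\ln(Q^2/p_T^2)$, which should be resummed by DGLAP evolution when large.

### 4.3 Predictions

We now set $n_f=N_c=3$ and work at leading order with moments in $z$, suppressing the index $n$. From $\Gamma=\frac12\sum_fe_f^2a_f$ and $3A=(s-1)B$,

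$$
\Gamma=\frac B{18}\Big[(2s+2)\,V_uD_u^-+(2s-1)\big(V_dD_d^-+V_sD_s^-\big)\Big]. \tag{4.7}
$$

Below, $V_i$ refers to the proton. The neutron is obtained by $V_u\leftrightarrow V_d$.

Consider first the reactions of eq. (1.1), with the oppositely charged pion subtracted from each. The fragmentation function cancels, leaving

$$
R_\pi=\frac{\Gamma(n\to\pi^+)-\Gamma(n\to\pi^-)}{\Gamma(p\to\pi^-)-\Gamma(p\to\pi^+)}=\frac{(2s-1)-(2s+2)\kappa}{(2s+2)-(2s-1)\kappa},\qquad \kappa=\frac{V_d}{V_u}. \tag{4.8}
$$

The ratio $\kappa$ can be measured in the current fragmentation region [9]. For $s=-8$ we obtain

$$
R_\pi=\frac{17-14\kappa}{14-17\kappa},
$$

which lies between 1 and $17/14$ for any $-1<\kappa\le0$. In the same range of $\kappa$, any $0<s\le1$ gives $R_\pi<1$. The anomaly also reverses the sign of the proton moment relative to its OZI value.

With kaons, the parton densities cancel as well. Assume $V_s=0$. If the unfavoured asymmetry $D_d^{K^+}-D_{\bar d}^{K^+}$ is neglected, eq. (4.7) gives

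$$
R_K=\frac{\Gamma(n\to K^0)-\Gamma(n\to\bar K^0)}{\Gamma(p\to K^+)-\Gamma(p\to K^-)}=\frac{2s-1}{2s+2}. \tag{4.9}
$$

This has the form of eq. (1.1). It now holds for every moment, with $s$ given by eq. (3.12), and at every $z$, with $s$ given by eq. (4.1).

The assumption about fragmentation can be removed by using all four kaon channels. For $\sigma,\sigma'=\pm$, define

$$
\Gamma_{\sigma\sigma'}=\Gamma^{[K^+]p}+\sigma\,\Gamma^{[K^+]n}+\sigma'\,\Gamma^{[K^0]p}+\sigma\sigma'\,\Gamma^{[K^0]n}.
$$

By isospin and eq. (4.7), with $D_j^-$ referring to the $K^+$,

$$
\Gamma_{\sigma\sigma'}=\frac B{18}\,(V_u+\sigma V_d)(D_u^-+\sigma'D_d^-)\big[(2s+2)+\sigma\sigma'(2s-1)\big].
$$

All non-perturbative factors cancel in the double ratio

$$
R_{KK}=\frac{\Gamma_{++}\Gamma_{--}}{\Gamma_{+-}\Gamma_{-+}}=\Big(\frac{4s+1}{3}\Big)^2 . \tag{4.10}
$$

The same results hold for $K^*$ mesons, whose charged decay products distinguish $K^{*0}$ from $\bar K^{*0}$.

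The values for high moments are compared below with those obtained by inserting the OZI value of $s$, or the proton value used in ref. [2].

| | OZI, $s=1$ | $s=0.66$ | This calculation, $s=-8$ |
|---|---|---|---|
| $R_K$, and $R_\pi$ at $\kappa=0$ | $1/4$ | $0.10$ | $17/14$ |
| $R_\pi$ at $\kappa=-1/4$ | $0.47$ | $0.34$ | $1.12$ |
| $R_{KK}$ | $25/9$ | $1.5$ | $961/9$ |

If charm can also be treated as massless, $\sum_fe_f^2$ changes from $2/3$ to $10/9$, and $17/14$ becomes $29/26$.

These results bear directly on the original conjecture. If $a^0=\tilde s\,a^8$ held with one constant for both $\pi^+$ and $\pi^-$ over a range of large $z$, it would hold for their difference. Eq. (4.3) excludes the proton's value of that constant at sufficiently large $t$. The singlet factor in this region is target independent, but the anomaly exceeds the OZI term and reverses the sign of $a^0$. If the Shore–Veneziano value is correct at small $t$, the ratio (4.9) must pass from about 0.1 to about 1.2 as $t$ increases.

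We have not determined $s$ at small $t$ or for the proton itself, so the conjecture remains open there. Eqs. (2.8) and (2.9) hold to all orders, but the numerical values have relative corrections of $O(\alpha_s(p_T^2))$ that we have not calculated. These may contain logarithms of $1-z$, and power corrections also grow near the endpoint. The limit $z\to1$ must therefore be taken after that of large $p_T$.

The cross section differences are $O(\alpha_s^2)$, and we have made no estimate of event rates. Their measurement would need a high-luminosity collider with polarised proton and light-ion beams and forward particle identification, such as the EIC.

## Appendix A

We first evaluate eq. (3.6). In this appendix $\langle\cdots\rangle$ denotes $\int d^2r/\pi$ over $r<r_{\max}$, with discs of radius $\delta$ removed around $\mathbf r=0$ and $\mathbf r=\mathbf e$. Set $L_\delta=-\ln\delta^2$, $L_\infty=\ln r_{\max}^2$, and

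$$
L_0=\ln\frac{w\bar v^2}{xv},\qquad L_1=\ln\frac{\bar x^2}{xwv},\qquad L_2=\ln\frac{v\bar w^2}{xw}.
$$

Apart from elementary radial integrals, we need only

$$
\Big\langle\frac1{(\mathbf r-\mathbf c)^2\,[(\mathbf r-\mathbf r_0)^2+m^2]}\Big\rangle=\frac1{d^2+m^2}\Big[\ln\frac{(d^2+m^2)^2}{m^2}+L_\delta\Big],\qquad d=|\mathbf c-\mathbf r_0|,
$$

and its derivative with respect to $m^2$. From eq. (3.5), $\mathbf r_0=-w\mathbf e/\bar w$ and $m^2=wx/(v\bar w^2)$. Also $S=w\bar v$ at $\mathbf r=0$ and $S=\bar x$ at $\mathbf r=\mathbf e$. This gives

$$
\begin{aligned}
\Big\langle\frac1{S^2}\Big\rangle&=\frac1{xwv}, &
\Big\langle\frac1S\Big\rangle&=\frac{L_\infty+L_2}{v\bar w},\\
\Big\langle\frac1U\Big\rangle&=-\frac{L_\infty+L_\delta}{v}, &
\Big\langle\frac1W\Big\rangle&=\frac{L_\infty+L_\delta}{wv},\\
\Big\langle\frac U{S^2}\Big\rangle&=-\frac{L_\infty+L_2-1+wv/x}{v\bar w^2}, &
\Big\langle\frac W{S^2}\Big\rangle&=\frac{w(L_\infty+L_2-1)+v/x}{v\bar w^2},\\
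\Big\langle\frac1{US}\Big\rangle&=-\frac{L_0+L_\delta}{wv\bar v}, &
\Big\langle\frac1{WS}\Big\rangle&=\frac{L_1+L_\delta}{wv\bar x},\\
\Big\langle\frac1{US^2}\Big\rangle&=-\frac{L_0+L_\delta-2}{w^2v\bar v^2}-\frac{\bar w}{xw^2v\bar v},\qquad &
\Big\langle\frac1{WS^2}\Big\rangle&=\frac{L_1+L_\delta-2}{wv\bar x^2}+\frac{\bar w}{xw^2v\bar x}.
\end{aligned} \tag{A.1}
$$

For a struck antiquark, the identical pair is $(k,l)$. Thus $(z_1,z_2,z_3)=(1,-w,-v)/x$ and $(s_{12},s_{13},s_{23})=(T,U,W)$. Using $W=w-S-U$ in the second term of eq. (3.4),

$$
\frac F{S^2}=-\frac{2W}{wS^2}+2\Big(\frac w{US^2}-\frac1{US}-\frac1{S^2}\Big)+\frac{c_2}{wS}-\frac{c_3}{US}+\frac{c_0}{wU}, \tag{A.2}
$$

$$
c_0=\frac{1+x^2}{x\bar w\bar v},\qquad c_2=\bar wc_0+\frac{2w}{\bar w},\qquad c_3=\bar vc_0+\frac{2v}{\bar v}.
$$

On inserting eq. (A.1), $L_\delta$ and $L_\infty$ cancel and we obtain

$$
I_{\bar q}=xc_0(L_0+L_2)+\frac{2(xw-v)}{\bar w^2}+\frac{4x}{\bar v^2}-\frac{2(1+x)}{\bar v}.
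$$

This is eq. (3.7), since $xw-v=2x-\bar w(1+x)$.

For a struck quark, the identical pair after crossing is $(p,l)$. Thus $(z_1,z_2,z_3)=(-w,1,-v)/x$ and $(s_{12},s_{13},s_{23})=(T,W,U)$. Eq. (A.2) holds with $U\leftrightarrow W$ and

$$
c_0=\frac{w(x^2+w^2)}{x\bar x\bar w},\qquad c_2=-\frac{\bar w}wc_0-\frac2{\bar w},\qquad c_3=\frac{\bar x}wc_0-\frac{2v}{\bar x}.
$$

The cut-offs again cancel, leaving

$$
I_q=-\frac xw\,c_0(L_1+L_2)+\frac{2(wv-x)}{\bar w^2}-\frac{4xw}{\bar x^2}+\frac{2(x-w)}{\bar x}.
$$

This is eq. (3.8), since $wv-x=\bar w(w-x)-2xw$.

In both cases the inverse-square terms of the integrand, at the collinear point and at infinity, are independent of direction. The cancellation of $L_\delta$ and $L_\infty$ therefore shows that they are absent, and that the integrals converge absolutely.

We turn to the integrals over $0<x<\bar w$, with $\bar v=w+x$. The rational terms of $I_{\bar q}$ and of $I_q(x,w)$ each integrate to $-7\bar w-2(1+w)\ln w$. The logarithms $\ell_{\bar q}=\ln(\bar w\bar v/x)$ and $\ell_q=\ln(\bar x\bar w/xw)$ vanish at the upper limit. Integrating by parts,

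$$
\int\frac{\ell_{\bar q}\,dx}{\bar v}={\rm Li}_2(\bar w),\qquad \int(x-w)\,\ell_{\bar q}\,dx=\tfrac12w\bar w+\tfrac32w^2\ln w,
$$

$$
\int\frac{\ell_q\,dx}{\bar x}={\rm Li}_2(\bar w)+\tfrac12\ln^2w,\qquad \int(1+x)\,\ell_q\,dx=-\tfrac12\bar w-\tfrac32\ln w .
$$

With $(1+x^2)/\bar v=(1+w^2)/\bar v+x-w$ and $(x^2+w^2)/\bar x=(1+w^2)/\bar x-1-x$, these give

$$
H=\frac{2(1+w^2)\,{\rm Li}_2(\bar w)+3w^2\ln w}{\bar w}+w-7\bar w-2(1+w)\ln w, \tag{A.3}
$$

$$
G=-\frac{(1+w^2)\,[2\,{\rm Li}_2(\bar w)+\ln^2w]+3\ln w}{\bar w}-1-7\bar w-2(1+w)\ln w. \tag{A.4}
$$

For $E$ we use $\bar x+\bar v=1+w$ and $x^2+v^2=1+w^2-2\bar x\bar v$. The rational terms integrate to $8\bar w+4(1+w)\ln w$. With $\ell_E=\ln(\bar x\bar v/xv)$,

$$
\int\ell_E\,dx=-2(w\ln w+\bar w\ln\bar w),
$$

$$
\int\frac{\ell_E\,dx}{\bar x\bar v}=\frac2{1+w}\int_w^1\frac{d\xi}{\xi}\ln\frac{\xi(1+w-\xi)}{(\xi-w)(1-\xi)}=\frac{2}{1+w}\Big[{\rm Li}_2(1-w^2)+2\ln w\ln\bar w\Big].
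$$

Therefore

$$
E=-4\,\frac{1+w^2}{1+w}\Big[{\rm Li}_2(1-w^2)+2\ln w\ln\bar w\Big]+4\bar w\Big[2+\ln\frac w{\bar w^2}\Big]. \tag{A.5}
$$

Substituting eqs. (A.3)–(A.5) into eq. (3.9) gives eq. (3.10).
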